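\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\En}{\mathcal{E}}

\title{The Least Congestion Due to Random Walk Routing\\ in Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When every pair of nodes in an $N$-node network exchanges traffic by random
walk routing, the mean load at a node is known in terms of its degree and the
sum of the inverse non-zero Laplacian eigenvalues. We determine how small the
largest load can be made in a planar network, when both the graph and the
symmetric link weights may be chosen freely. The minimum is
$\frac{\sqrt3}{2\pi}N^2\ln N+O(N^2)$, and it is reached to this accuracy by
the unweighted triangular lattice. No bound on the degrees is assumed. Earlier
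results gave only the order of growth. The lower bound rests on an inequality
for arbitrary graphs, which turns control of the first eigenvalue under
reweighting of the nodes into control of the whole spectral sum. It also
applies to non-uniform demand, with an entropy in place of $\ln N$.
\end{abstract}

\section{Introduction}

The capacity that a network needs depends on its topology, on the demand, and
on the rule by which traffic is routed. Random walk routing is the simplest
such rule: a node forwards each packet to a random neighbor, without regard to
its destination. Narayan, Saniee and Marbukh~\cite{nsm} showed that, with unit
demand between all ordered pairs of nodes, the steady state load at a node $j$
of degree $d_j$ is
\begin{equation}\label{nsm}
\Lambda_j=N-1+Nd_j\sum_{\alpha\ne0}\frac1{\lambda_\alpha},
\end{equation}
where the $\lambda_\alpha$ are the Laplacian eigenvalues. The formula was later
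extended to weighted routing and non-uniform demand~\cite{ns}. The multiplier
$N\sum1/\lambda_\alpha$ is the total effective resistance, or Kirchhoff index,
whose minimization over the weights of a fixed graph is studied in~\cite{gbs}.

In~\cite{nsm} the load is found to grow as $N^2\ln N$ for square lattices and
regular trees and, numerically, for hyperbolic grids. These graphs are all
planar, and planarity forces this order of growth. For planar graphs of maximum
degree $\Delta$, Spielman and Teng~\cite{st} proved $\lambda_1\le8\Delta/N$,
and Kelner, Lee, Price and Teng~\cite{klpt} proved
$\lambda_\alpha\le C\Delta\alpha/N$ with an unspecified constant $C$. See
\cite{acs,zz} for the dependence on the genus and \cite{sj,ksj} for reweighted
graphs. Jonasson and Schramm~\cite{js} obtained logarithmic lower bounds on
planar resistances in their work on cover times. For cover times, lattices were
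conjectured in~\cite{dprz} to be extremal when $\Delta=3,4,6$. None of these
papers identifies the least possible load. Moreover, no bound of the form
$\lambda_\alpha\le C\Delta\alpha/N$ can do so (Remark~\ref{rem:weyl}).

In this paper we find the least load. Let $\Lambda^*(N)$ be the infimum of
$\max_j\Lambda_j$ under uniform demand, over all connected planar graphs with
$N$ nodes and all symmetric link weights. Equivalently, the infimum is over all
reversible Markov routings on planar graphs. We prove that
\begin{equation}\label{main}
\frac{\sqrt3}{2\pi}N^2(\ln N-8)\;\le\;\Lambda^*(N)\;\le\;
\frac{\sqrt3}{2\pi}N^2\ln N+O(N^2).
\end{equation}
Hubs, hierarchies and tuned weights therefore cannot improve on the simple
random walk on the triangular lattice by more than $O(N^2)$. To our knowledge
the leading constant is new even for unweighted graphs.

Section~\ref{sec:general} recalls the expression for the load, proves a lower
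bound for an arbitrary graph (Theorem~\ref{thm:general}), and applies it to
planar graphs (Theorem~\ref{thm:planar}). The method combines a second
variation with Hersch's centering of test functions on the sphere~\cite{hersch}.
This combination has been used for conformally invariant inequalities in the
continuum~\cite{cy,bfm,fl}. Our test functions refine the circle packing
argument of~\cite{st}, with orthogonal circles in place of tangent ones.
Section~\ref{sec:models} proves the upper bound in Eq.~(\ref{main})
(Theorem~\ref{thm:sharp}) and compares it with the models of~\cite{nsm}.

\section{General results}\label{sec:general}

\subsection{Steady state load}

Let $G$ be a finite, simple, connected graph with $N$ nodes and link weights
$w_{jk}=w_{kj}>0$. Put $w_j=\sum_kw_{jk}$ and $w_{\max}=\max_jw_j$. A packet at
$j$ moves to $k$ with probability $w_{jk}/w_j$, and is removed after one time
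step at its destination. Packets from $k$ to $l\ne k$ are injected at rate
$T_{kl}\ge0$. We assume that the demand is \emph{balanced}, meaning that
$\sum_lT_{jl}=\sum_lT_{lj}=:T_j$ for each $j$. The load $\Lambda_j$ is the mean
number of packets at $j$ in steady state, and $\Lambda_{\max}=\max_j\Lambda_j$.

\begin{remark}
We write $L$ for the weighted Laplacian, $L^+$ for its pseudoinverse, and $e_k$
for the $k$th basis vector. The effective resistance is
$R_{kl}=(e_k-e_l)^TL^+(e_k-e_l)$. The energy of a scalar or vector valued
function is $\En(f)=\sum_{\{j,k\}}w_{jk}|f_j-f_k|^2$, summed over links. For a
probability vector $\mu$ on the nodes, define
\[
Q(\mu)=\frac12\sum_{k,l}\mu_k\mu_lR_{kl},\qquad H(\mu)=-\sum_k\mu_k\ln\mu_k .
\]
For uniform $\mu$, $Q=N^{-1}\sum_{\alpha\ne0}1/\lambda_\alpha$ and $H=\ln N$.
If $\sum_k\rho_k=0$, then
\begin{equation}\label{var}
-\frac12\sum_{k,l}\rho_k\rho_lR_{kl}=\rho^TL^+\rho
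=\max_g\,\{2\rho\cdot g-\En(g)\}\ge0 .
\end{equation}
In particular $Q$ is concave on probability vectors.
\end{remark}

The load is given by
\begin{equation}\label{load}
\Lambda_j=T_j+\frac{w_j}2\sum_{k,l}T_{kl}R_{kl}.
\end{equation}
This is the formula of~\cite{nsm,ns}, written with resistances. To derive it,
let $w_jr_j$ be the expected number of visits to $j$ by a packet from $k$
before it reaches $l$. Then $Lr=e_k-e_l$ and $r_l=0$, so that
$r_j=L^+_{jk}-L^+_{jl}-L^+_{lk}+L^+_{ll}$. Multiply by $T_{kl}$ and sum. By
balance, the first two terms cancel and $L^+_{ll}$ may be replaced by
$(L^+_{kk}+L^+_{ll})/2$. Adding the $T_j$ packets delivered at $j$ gives
Eq.~(\ref{load}).

\subsection{A lower bound for arbitrary graphs}

The next theorem does not use planarity. When $\beta=0$, its hypothesis says
that the first non-zero eigenvalue of $Lf=\lambda\,\mathrm{diag}(\mu)f$ is less
than $S$ whenever $\mu$ has no large entry.

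\begin{theorem}\label{thm:general}
Let $S>0$, $\beta\ge0$ and $0<\epsilon<1$. Suppose that for every probability
vector $\mu$ with $\max_j\mu_j<\epsilon$ there is a real function $f$ such that
\begin{equation}\label{hyp}
\sum_j\mu_jf_j=0,\qquad \En(f)<S\sum_j(\mu_j+\beta\mu_j^2)f_j^2 .
\end{equation}
Then every probability vector $\mu$ satisfies
\[
Q(\mu)\ge\frac2S\,\bigl[H(\mu)-1+\ln\epsilon-\beta\epsilon\bigr].
\]
\end{theorem}

\begin{proof}
Let $\psi(t)=t^2$ for $0\le t\le\epsilon$ and $\psi(t)=2\epsilon t-\epsilon^2$
for $t\ge\epsilon$. This function is convex, and $0\le\psi(t)\le2\epsilon t$.
Define
\[
U(\mu)=\frac\beta2\sum_j\psi(\mu_j),\qquad
F(\mu)=Q(\mu)-\frac2S\,[H(\mu)+U(\mu)] .
\]
Since $U\ge0$, it is enough to show that $\min F\ge-2B/S$, where
$B=1-\ln\epsilon+\beta\epsilon$. Let $\mu$ minimize the continuous function $F$
over all probability vectors.

Suppose first that every $\mu_j<\epsilon$. Take $f$ as in Eq.~(\ref{hyp}) and
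put $\rho_j=\mu_jf_j$. For small $|t|$, $\mu+t\rho$ is a probability vector with
the same support as $\mu$ and with all entries below $\epsilon$. Using
Eq.~(\ref{var}) with $g=f/S$, we find
\begin{align*}
\frac{d^2}{dt^2}F(\mu+t\rho)\Big|_{t=0}
&=-2\rho^TL^+\rho+\frac2S\sum_j(\mu_j-\beta\mu_j^2)f_j^2\\
&\le\frac2{S^2}\Bigl[\En(f)-S\sum_j(\mu_j+\beta\mu_j^2)f_j^2\Bigr]<0 .
\end{align*}
This is impossible at a minimum.

Hence some node $i$ has mass $a=\mu_i\ge\epsilon$. If $a=1$, then
$F(\mu)\ge-2\beta\epsilon/S$ and we are done. Otherwise write
$\mu=ae_i+(1-a)\nu$ with $\nu_i=0$. Concavity of $Q$ and $Q(e_i)=0$ give
$Q(\mu)\ge(1-a)Q(\nu)$. Also
\begin{align*}
H(\mu)&=(1-a)H(\nu)-a\ln a-(1-a)\ln(1-a)\le(1-a)H(\nu)+a(1-\ln\epsilon),\\
U(\mu)&\le(1-a)U(\nu)+a\beta\epsilon ,
\end{align*}
where the second line uses $\psi((1-a)t)\le(1-a)\psi(t)$. Therefore
$F(\mu)\ge(1-a)F(\nu)-2aB/S$. Since $F(\nu)\ge F(\mu)$, it follows that
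$F(\mu)\ge-2B/S$.
\end{proof}

\subsection{A lower bound for planar graphs}

From now on $\sigma=2\pi/\sqrt3=3.6275\ldots$ and $S=2\sigma$. We shall verify
Eq.~(\ref{hyp}) for planar graphs with this value of $S$. The constant comes
from an inequality for the triangle formed by the centers of three mutually
orthogonal circles on the unit sphere. In it, $c_i$ is the cosine of the
angular radius of the $i$th circle.

\begin{lemma}\label{lem:triangle}
Let $y_1,y_2,y_3\in(0,1]$ and $c_i=\sqrt{1-y_i}$. Let $n_1,n_2,n_3$ be unit
vectors with $n_i\cdot n_j=c_ic_j$ for $i\ne j$. The angles $\theta_i$ and the
area $A$ of the spherical triangle $n_1n_2n_3$ satisfy
\begin{equation}\label{tri}
\sum_{i=1}^3\theta_i\Bigl(y_i+\frac{y_i^2}{35}\Bigr)\le\sigma A .
\end{equation}
\end{lemma}

\begin{proof}
For any spherical triangle, write $g_{ij}=n_i\cdot n_j$ and let $D$ be the
square root of the Gram determinant. The cosine rule and Euler's formula for
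the area read
\begin{equation}\label{trig1}
\cot\theta_1=\frac{g_{23}-g_{12}g_{13}}D,\qquad
\cot\frac A2=\frac{1+g_{12}+g_{13}+g_{23}}D .
\end{equation}
Substituting $D^2=1-\sum_{i<j}g_{ij}^2+2g_{12}g_{13}g_{23}$, one obtains
$0<\theta_1-A/2<\pi$ and
\begin{equation}\label{trig2}
\cot\Bigl(\theta_1-\frac A2\Bigr)=\frac{1+g_{23}-g_{12}-g_{13}}D,\qquad
\sin^2\frac A2=\frac{D^2}{2\prod_{i<j}(1+g_{ij})} .
\end{equation}

In our case, order the indices so that $y_1\ge y_2\ge y_3$, and put
\[
u=\frac{y_1+y_2}2,\qquad s_2=y_1y_2+y_1y_3+y_2y_3,\qquad s_3=y_1y_2y_3 .
\]
Then $D^2=s_2-2s_3>0$. We compare with the plane triangle whose squared sides
are $y_i+y_j$. Its area is $A_0=\sqrt{s_2}/2$, and its angles satisfy
$\cot\phi_i=y_i/\sqrt{s_2}$. The function $\phi\cot\phi$ is concave on
$(0,\pi)$, so
\begin{equation}\label{flat}
\sum_i\phi_iy_i=2A_0\sum_i\phi_i\cot\phi_i\le\sigma A_0 .
\end{equation}

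We first compare the angles. The differences $\delta_i=\theta_i-\phi_i$ sum to
$A$. Since $y_1s_2\ge2s_3$, we have $c_1^2c_2^2s_2\le(1-y_1)s_2\le D^2$. Hence
$\cot\theta_3=c_1c_2y_3/D\le\cot\phi_3$, that is, $\delta_3\ge0$. By
Eq.~(\ref{trig2}),
\[
\cot\Bigl(\theta_1-\frac A2\Bigr)=\frac{y_1+(c_2-c_1)(c_3-c_1)}D
\ge\frac{y_1}{\sqrt{s_2}}=\cot\phi_1 ,
\]
so $\delta_1\le A/2$. Consequently
\begin{equation}\label{angles}
\sum_i\delta_iy_i=Ay_2+\delta_1(y_1-y_2)-\delta_3(y_2-y_3)\le uA .
\end{equation}

Next we compare the areas. Write $y_3=xu$, with $0<x\le1$, and let
$\eta=2x/(1+2x)$. Since $s_2/s_3=\sum_i1/y_i\ge2/u+1/(xu)$, we have
$2s_3/s_2\le\eta u$. Also $(1+c_ic_j)/2\le1-(y_i+y_j)/4$. From
$A\ge2\sin(A/2)$ and Eq.~(\ref{trig2}),
\[
\Bigl(\frac{A_0}A\Bigr)^2\le\frac{\prod_{i<j}[1-(y_i+y_j)/4]}{1-2s_3/s_2}
\le\frac{(1-u/2)\,[1-(1+x)u/4]^2}{1-\eta u}.
\]
We claim that $[1-(1+x)u/4]^2\le(1-u/6)(1-\eta u)$. For fixed $x$, the right
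side minus the left side, divided by $u$, is affine in $u$. At $u=0$ it equals
$\frac13+\frac x2-\eta$, which is positive because $\eta\le(1+2x)/4$. At $u=1$
it equals $\frac5{6(1+2x)}-\frac{(3-x)^2}{16}$. This is positive because, by
the inequality of the means, $(3-x)^2(1+2x)\le(7/3)^3<40/3$. The claim follows,
and therefore
\begin{equation}\label{areas}
(A_0/A)^2\le(1-u/2)(1-u/6)\le(1-u/3)^2 .
\end{equation}

Eqs.~(\ref{flat}), (\ref{angles}) and (\ref{areas}) give
\[
\sum_i\theta_iy_i\le\sigma A-(\sigma/3-1)\,uA .
\]
As every $y_i\le2u$, this also yields $\sum_i\theta_iy_i^2\le2u\sigma A$.
Since $2\sigma/35<0.208<\sigma/3-1$, Eq.~(\ref{tri}) follows.
\end{proof}

We use the following case of Andreev's theorem~\cite{andreev}; see
\cite[Theorem~1.4]{rhd}.
\begin{quote}
\emph{Let $K$ be a simple triangulation of the sphere with more than four
nodes, in which every $3$-cycle bounds a face, and let $\pi/3<\Theta<\pi/2$.
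Then hyperbolic $3$-space contains a compact convex polyhedron, combinatorially
dual to $K$, all of whose dihedral angles equal $\Theta$.}
\end{quote}

\begin{lemma}\label{lem:test}
If $G$ is planar and $w_{\max}\le1$, the hypothesis of
Theorem~\ref{thm:general} holds with $S=4\pi/\sqrt3$, $\beta=256$ and
$\epsilon=1/256$.
\end{lemma}

\begin{proof}
Fix $\mu$ with every $\mu_j<1/256$, so that $N>256$. Complete $G$ to a simple
triangulation $\widehat G$ of the sphere by adding links of weight zero. The
\emph{mass} of an open region is the $\mu$-mass of the nodes in it.

\medskip\noindent\emph{Step 1: separating triangles.}
Suppose that the two sides of some $3$-cycle have masses $a,b>1/5$. Let $g$
equal $1$ on one side, $-1$ on the other and $0$ on the cycle, and let $f$ be
$g$ minus its $\mu$-mean. Then $\En(f)\le3$, while
\[
\sum_j\mu_jf_j^2=a+b-(a-b)^2\ge1-\tfrac3{256}-\tfrac9{25}>\tfrac12 .
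\]
As $S/2>3$, Eq.~(\ref{hyp}) holds. We may thus assume that every $3$-cycle has
a side of mass at most $1/5$.

Consider the triangulations $K\subseteq\widehat G$ with at least four nodes in
which every face $\tau$ has mass $\mu_\tau\le1/5$. One of them is $\widehat G$.
Choose one with the fewest nodes. Every $3$-cycle of $K$ bounds a face of $K$,
since otherwise we could delete the nodes on its lighter side. Also $K$ has
more than four nodes, since $4/5+4/256<1$. Because $K$ is maximal planar, each
link of $G$ is of one of three types: it is a link of $K$, it joins two nodes
inside the same face of $K$, or it joins a node inside a face to a corner of
that face.

\medskip\noindent\emph{Step 2: an area bound.}
For $5\pi/12\le\Theta<\pi/2$, let $P$ be the polyhedron given by Andreev's
theorem. It has a face for each node $j$ of $K$, and a vertex $v_\tau$ for each
face $\tau$ of $K$. Given $p\in P$, we use the Klein model centered at $p$. In
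it, the point at distance $d$ from $p$ in the unit direction $n$ is
$n\tanh d\in\mathbb R^3$, and $P$ is a Euclidean convex polytope:
\[
P=\{x:\ n_j\cdot x\le c_j\text{ for all }j\in K\},\qquad
|n_j|=1,\quad c_j=\tanh d_j\in[0,1).
\]
Here $d_j$ is the distance from $p$ to the plane of face $j$. Put
$y_j=1-c_j^2$. The Lorentzian unit normal of that plane is
$(c_j,n_j)/\sqrt{y_j}$, so for adjacent $j,k$,
\begin{equation}\label{gram}
n_j\cdot n_k=c_jc_k-\sqrt{y_jy_k}\,\cos\Theta .
\end{equation}

The three normals at each vertex of $P$ span a spherical triangle, and these
triangles tile the unit sphere. We apply Lemma~\ref{lem:triangle} to them, with
an error that tends to zero as $\Theta\to\pi/2$. To justify this, regard $A$
and the products $y_i\theta_i$ as functions of $(y_1,y_2,y_3,\Theta)$ on the
compact set $[0,1]^3\times[5\pi/12,\pi/2]$. There Eq.~(\ref{gram}) defines a
positive semidefinite Gram matrix, and $1+\sum_{i<j}g_{ij}\ge1-3\cos\Theta>0$.
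So $A$ is continuous, by Eq.~(\ref{trig1}). The angle $\theta_i$ is bounded,
and it is continuous where $y_i>0$, because then $|g_{ik}|<1$ for $k\ne i$.
Hence $y_i\theta_i$ extends continuously by zero to $y_i=0$. By uniform
continuity, Eq.~(\ref{tri}) holds with an additive error $o(1)$, uniformly in
the $y_i$.

The number of triangles is fixed, their areas sum to $4\pi$, and the angles at
each $n_j$ sum to $2\pi$. Summing Eq.~(\ref{tri}) therefore gives
\begin{equation}\label{sumy}
\sum_{j\in K}\Bigl(y_j+\frac{y_j^2}{35}\Bigr)\le S+o(1)
\qquad(\Theta\to\pi/2),
\end{equation}
uniformly in $p\in P$. We take $\Theta$ so close to $\pi/2$ that the right side
is at most $8$.

\medskip\noindent\emph{Step 3: centering.}
Choose $p\in P$ to minimize
\[
\Phi(p)=\sum_{j\in K}\mu_j\ln\cosh d_j+\sum_\tau\mu_\tau\,\mathrm{dist}(p,v_\tau).
\]
In the Klein model centered at $p$, let $z_\tau=v_\tau/|v_\tau|$ whenever
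$v_\tau\ne0$, and put
\[
X=\sum_{j\in K}\mu_jc_jn_j+\sum_{\tau:\,v_\tau\ne0}\mu_\tau z_\tau .
\]
The point $c_jn_j$ is the orthogonal projection of $p$ to the plane of face
$j$, and it lies in that face. Indeed, the dihedral angles are acute, so for
each edge of the face, $P$ lies on the inner side of the hyperbolic plane
through that edge perpendicular to the face. Thus all the vectors $c_jn_j$ and
$z_\tau$ belong to the tangent cone $\mathcal C$ of $P$ at $p$. So does $X$,
and we may move $p$ in the direction $X$ without leaving $P$.

The gradient of $\ln\cosh d_j$ is $-c_jn_j$, and that of
$\mathrm{dist}(p,v_\tau)$ is $-z_\tau$. If $p$ is not a vertex of $P$, the
derivative of $\Phi$ along $X$ is $-|X|^2$, and minimality gives $X=0$.

If $p$ is a vertex $v_{\tau_0}$, the derivative is $-|X|^2+\mu_{\tau_0}|X|$, so
that $|X|\le1/5$. We show that this cannot happen. The cone $\mathcal C$ is now
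trihedral with acute dihedral angles. By the spherical cosine rule, its unit
edge vectors $r_1,r_2,r_3$ have non-negative inner products. The linear
functional $\ell(\sum t_ir_i)=\sum t_i$ therefore satisfies
$|x|\le\ell(x)\le\sqrt3\,|x|$ on $\mathcal C$. Using $c_j\ge1-y_j$, we get
\[
\sqrt3\,|X|\ge\sum_{j\in K}\mu_jc_j+\sum_{\tau\ne\tau_0}\mu_\tau
\ge1-\mu_{\tau_0}-\sum_{j\in K}\mu_jy_j\ge\frac45-\frac8{256}>\frac{\sqrt3}5 ,
\]
a contradiction. Hence all the $z_\tau$ are defined, and $X=0$. If $j$ is a
corner of $\tau$, then $v_\tau\cdot n_j=c_j$ and $|v_\tau|<1$, so that
$z_\tau\cdot n_j\ge c_j$.

\medskip\noindent\emph{Step 4: the test function.}
Let $\Theta\to\pi/2$ along a sequence on which all the $n_j$, $c_j$ and
$z_\tau$ converge, and keep the same symbols for the limits. Define
$f_j=c_jn_j$ for $j\in K$, and $f_j=z_\tau$ for the nodes $j$ inside a face
$\tau$. For every node of $G$ put $y_j=1-|f_j|^2$, which is zero for
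$j\notin K$. Then
\[
\sum_j\mu_jf_j=0,\qquad\sum_j\Bigl(y_j+\frac{y_j^2}{35}\Bigr)\le S .
\]
On a link of $K$ we have $n_j\cdot n_k=c_jc_k$, so
$|f_j-f_k|^2=y_j+y_k-2y_jy_k$. On a link from a corner $j$ of $\tau$ to a node
$k$ inside $\tau$, we have
$|f_j-f_k|^2=1+c_j^2-2c_j\,z_\tau\cdot n_j\le y_j$. On the remaining links
$f_j=f_k$. In all three cases $|f_j-f_k|^2\le y_j+y_k$, and hence
\[
\En(f)\le\sum_jw_jy_j\le\sum_jy_j\le S-\frac1{35}\sum_jy_j^2 .
\]
Since $\beta\mu_j<1$ and $35S<254<\beta$, it follows that
\begin{align*}
S\sum_j(\mu_j+\beta\mu_j^2)|f_j|^2-\En(f)
&\ge\sum_j\Bigl[\frac{y_j^2}{35}-2S\mu_jy_j+\beta S\mu_j^2\Bigr]\\
&=\sum_j\Bigl[\frac{(y_j-35S\mu_j)^2}{35}+S(\beta-35S)\mu_j^2\Bigr]>0 .
\end{align*}
One of the three coordinates of $f$ therefore satisfies Eq.~(\ref{hyp}).
\end{proof}

\begin{theorem}\label{thm:planar}
For every connected planar graph, all symmetric link weights and every
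probability vector $\mu$,
\begin{equation}\label{entropy}
w_{\max}\,Q(\mu)\ge\frac{\sqrt3}{2\pi}\,[H(\mu)-8].
\end{equation}
The largest load satisfies the following bounds.
\begin{enumerate}
\item[(a)] For uniform demand, $T_{kl}=1$,
\[
\Lambda_{\max}\ge N-1+\frac{\sqrt3}{2\pi}N^2(\ln N-8).
\]
\item[(b)] For product demand, $T_{kl}=M\mu_k\mu_l$ with $M>0$,
\[
\Lambda_{\max}\ge\frac{\sqrt3}{2\pi}M\,[H(\mu)-8].
\]
\item[(c)] For any balanced demand, let $\nu^k_l=T_{kl}/T_k$ be the
distribution of destinations from $k$. Then
\[
\Lambda_{\max}\ge\frac{\sqrt3}{4\pi}\sum_{k:\,T_k>0}T_k\,[H(\nu^k)-8].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The product $w_{\max}Q$ is unchanged when all weights are multiplied by a
constant, so we may take $w_{\max}=1$. Eq.~(\ref{entropy}) then follows from
Theorem~\ref{thm:general} and Lemma~\ref{lem:test}, because
$2/S=\sqrt3/(2\pi)$ and $2+\ln256<8$.

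For product demand, Eq.~(\ref{load}) reads $\Lambda_j=T_j+w_jMQ(\mu)$. Taking
$j$ with $w_j=w_{\max}$ proves (b). Part (a) is the case $M=N^2$ with $\mu$
uniform, in which $T_j=N-1$. Finally, for any node $k$ and probability vector
$\nu$,
\[
\sum_l\nu_lR_{kl}-Q(\nu)=(e_k-\nu)^TL^+(e_k-\nu)\ge0 .
\]
Inserting this in Eq.~(\ref{load}) with $\nu=\nu^k$ proves (c).
\end{proof}

\subsection{Discussion}

For an unweighted planar graph of maximum degree $\Delta$,
Theorem~\ref{thm:planar} bounds the spectral sum in Eq.~(\ref{nsm}):
\[
\sum_{\alpha\ne0}\frac1{\lambda_\alpha}\ge\frac{\sqrt3}{2\pi\Delta}\,N(\ln N-8).
\]
If $\Pi$ is an irreducible symmetric transition matrix on a planar graph, with
holding allowed, we can apply the theorem to $L=I-\Pi$. The mean time to reach
a uniformly chosen node (Kemeny's constant) is then at least
$\frac{\sqrt3}{2\pi}N(\ln N-8)$.

Eq.~(\ref{entropy}) is a discrete counterpart of the logarithmic
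Hardy--Littlewood--Sobolev inequality on the sphere~\cite{cl,beckner}.
Morpurgo~\cite{morpurgo} related that inequality to the regularized sum of
inverse Laplace eigenvalues. Our proof uses neither result.

Both planarity and reversibility are needed for the factor $\ln N$. On
expanders of bounded degree, Eq.~(\ref{nsm}) gives $\Lambda_{\max}=O(N^2)$. On
a planar graph with a Hamiltonian cycle, sending every packet in one direction
around the cycle gives the load $(N-1)(N/2+1)$ at each node.

\section{Analytical results for models}\label{sec:models}

\subsection{The triangular lattice}

We now show that the constant in Theorem~\ref{thm:planar}(a) cannot be
increased. To avoid boundary effects, we fold the triangular lattice onto a
tetrahedron.

\begin{theorem}\label{thm:sharp}
The least possible congestion in a planar network is
\[
\Lambda^*(N)=\frac{\sqrt3}{2\pi}N^2\ln N+O(N^2).
\]
For every $N\ge10$ it is attained, up to $O(N^2)$, by the simple random walk on
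a planar graph of maximum degree $6$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:planar}(a). For the upper bound, let
$n\ge4$ be the largest even integer with $n^2/2+2\le N$. Consider the torus
$\mathbb Z_n^2$ in which $x$ is joined to $x\pm(1,0)$, $x\pm(0,1)$ and
$x\pm(1,1)$. Its Laplacian $\widetilde L$ has eigenvalues
\[
\lambda(\vartheta)=6-2\cos\vartheta_1-2\cos\vartheta_2-2\cos(\vartheta_1+\vartheta_2),
\qquad\vartheta\in\tfrac{2\pi}n\mathbb Z^2\cap(-\pi,\pi]^2 .
\]
Let $q(\vartheta)=\vartheta_1^2+\vartheta_1\vartheta_2+\vartheta_2^2$. For
$\vartheta\ne0$ we have $1/\lambda(\vartheta)=1/(2q(\vartheta))+O(1)$,
uniformly. The number of points $k\in\mathbb Z^2$ with $q(k)\le t$ is
$2\pi t/\sqrt3+O(\sqrt t)$. Partial summation gives
\begin{equation}\label{torus}
\frac1{n^2}\sum_{\vartheta\ne0}\frac1{\lambda(\vartheta)}
=\frac1{8\pi^2}\cdot\frac{2\pi}{\sqrt3}\ln n^2+O(1)
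=\frac{\ln N}{4\sqrt3\,\pi}+O(1).
\end{equation}

Identify $x$ with $-x$. The quotient $G_n$ is the surface of a regular
tetrahedron with each face divided into $(n/2)^2$ equilateral triangles. It is
a simple planar graph with $n^2/2+2$ nodes. The four corners have degree $3$
and all other nodes have degree $6$. Each link has two preimages, so lifting a
function to the torus doubles its energy. By Eq.~(\ref{var}), the resistance in
$G_n$ between the images of $x$ and $y$ is $\frac12\rho^T\widetilde L^+\rho$,
where $\rho=e_x+e_{-x}-e_y-e_{-y}$. In Fourier variables this equals
\[
\frac2{n^2}\sum_{\vartheta\ne0}
\frac{[\cos(\vartheta\cdot x)-\cos(\vartheta\cdot y)]^2}{\lambda(\vartheta)} .
\]
The average of the numerator over $x$ and $y$ is $1$, except at the three
non-zero $\vartheta\in\{0,\pi\}^2$, where it is $2$. Let $\bar\mu$ be the image
in $G_n$ of the uniform distribution on the torus. By Eq.~(\ref{torus}),
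$Q(\bar\mu)=\ln N/(4\sqrt3\,\pi)+O(1)$.

Attach the remaining $O(n)$ nodes to one corner as a path. This leaves the
resistances within $G_n$ unchanged, and the maximum degree is still $6$. All
resistances are at most the diameter, which is $O(n)$. The uniform distribution
on the $N$ nodes differs from $\bar\mu$ by $O(1/n)$ in total variation, so its
$Q$ differs from $Q(\bar\mu)$ by $O(1)$. Hence
\[
\Lambda_{\max}=N-1+6N^2\Bigl[\frac{\ln N}{4\sqrt3\,\pi}+O(1)\Bigr]
=\frac{\sqrt3}{2\pi}N^2\ln N+O(N^2).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:weyl}
The same graphs show why a bound $\lambda_\alpha\le C\Delta\alpha/N$ for all
planar graphs cannot give Theorem~\ref{thm:planar}. The smallest non-zero
eigenvalue of the torus is $(1+o(1))8\pi^2/n^2$. Let $f$ be a function on $G_n$
with $\bar\mu$-mean zero. Lifting it, and using $f_j^2=O(n)\En(f)$ at the four
corners, gives $\sum_jf_j^2\le(1+o(1))\,n^2\En(f)/(8\pi^2)$. Thus
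$\lambda_1(G_n)\ge(1-o(1))4\pi^2/N$, which forces $C\ge2\pi^2/3$. Summing such
a bound yields a leading constant of at most $3/(2\pi^2)\approx0.152$, whereas
$\sqrt3/(2\pi)\approx0.276$.
\end{remark}

\subsection{Square lattices, regular trees and hyperbolic grids}

The $n\times n$ square lattice has eigenvalues
$4-2\cos(\pi a/n)-2\cos(\pi b/n)$ for $0\le a,b<n$. The calculation that led to
Eq.~(\ref{torus}) gives $\sum1/\lambda_\alpha=N\ln N/(4\pi)+O(N)$. (The
coefficient $\pi$ printed in~\cite{nsm} should be $1/(4\pi)$; the scaling found
there is unaffected.) The largest load is $N^2\ln N/\pi+O(N^2)$, which exceeds
the optimum by a factor tending to $2/\sqrt3$.

For a regular tree of degree $q\ge3$ and height $h$, it is shown in~\cite{nsm}
that $\sum1/\lambda_\alpha$ is asymptotic to $Nh$. The largest load is then
asymptotic to $qN^2\ln N/\ln(q-1)$. The coefficient is smallest for $q=5$,
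where it is about $13$ times the optimum.

In a ball of radius $r$ in a hyperbolic grid, $N$ grows exponentially with $r$,
and all resistances are at most $2r$. Thus $\Lambda_{\max}=O(N^2\ln N)$.
Theorem~\ref{thm:planar} gives a lower bound of the same order, in agreement
with the numerical results of~\cite{nsm}. It also shows that no choice of
symmetric weights removes the logarithm.

\section{Conclusions}

We have determined the least congestion due to reversible random walk routing
over all planar networks, up to $O(N^2)$, and have shown that the triangular
lattice attains it. The proof reduces the full spectral sum, on any graph, to a
first eigenvalue problem with arbitrary node masses. Two questions remain. We
have not determined the coefficient of $N^2$, and the constant $8$ is not
optimized. For general balanced demand, the coefficient in
Theorem~\ref{thm:planar}(c) is half of that for product demand, and we do not
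know whether this factor can be removed at leading order.

\end{document}
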